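\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\md}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hp}{\mathcal{H}_{\rm phys}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\LARGE Quantum dynamical reduction\\[2mm] of the Mixmaster universe}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The vacuum Bianchi IX model is the standard example of a chaotic Hamiltonian
constraint for which the volume fails to be a global clock. Its
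Wheeler--DeWitt equation is reduced here without approximation: the solutions
that are tempered at large volume form a Hilbert space, which is identified
with that of a hyperbolic billiard once at the big bang and once at the big
crunch, and the two descriptions are related by a unitary scattering
matrix. The main tool is a general sufficient condition for total reflection
in time-dependent relativistic constraints.
\end{abstract}

\section{Introduction}

A classical Hamiltonian constraint is reduced by choosing a section that meets
every orbit of its flow exactly once. The quantum counterpart consists of a
Hilbert space of solutions, an identification of this space with the states of
a section, and unitary maps between different sections. Bojowald and Tsobanjan
\cite{BT} developed an algebraic theory of such sections for constraints
linear in the momentum $E$ of a clock. For relativistic constraints $E^2-h$
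their factorization method requires $[E,h]=0$, which excludes most
cosmological models. They leave open the search for sufficient conditions, and
the question whether a quantum section captures each physical state exactly
once. Among their motivations are chaotic models, for which it has been argued
that standard Dirac quantization lacks observables \cite{DHKN}. This paper
carries out the reduction for the best known such model, the Mixmaster
universe \cite{Misner69}.

Classically, every vacuum Bianchi IX universe expands to a maximal volume and
recollapses \cite{LinWald}. Near either singularity its anisotropy bounces
between exponential walls. If the walls are replaced by sharp ones, the motion
becomes a billiard in an ideal hyperbolic triangle $\triangle$
\cite{Misner72,Chitre}. This suggests two asymptotic sections, one at the big
bang and one at the big crunch, and a scattering matrix between them.

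The scattering view of quantum cosmology goes back to Misner \cite{Misner72}
and Teitelboim \cite{Teitelboim}. The quantum billiard and its Maass forms
have been studied in detail, with the sharp walls taken as the starting point
\cite{Misner72,Graham,Forte,KKN}. Wald \cite{Wald} proposed a Hilbert space of
asymptotically positive frequencies, but set the vacuum Mixmaster model aside
because its walls never become negligible. Craig and Hartle \cite{CraigHartle}
likewise include a scalar field. Closest to the present work is Marolf's
construction of a physical Hilbert space for the vacuum model
\cite{Marolf}. It obtains decay at large volume from a WKB-type approximation,
taken one anisotropy level at a time. Exact reflection matrices are available
for isotropic models with finitely many channels \cite{Berkimbayev}. In the
Mixmaster model, however, infinitely many coupled channels are open at every
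volume. Although each of them closes eventually, flux could escape by moving
to ever higher levels. The same could happen on the way to the singularity.

We prove that neither loss occurs. Theorem~\ref{Main} states that every
billiard state at the big bang determines exactly one tempered solution of the
exact constraint, and that the resulting map to billiard states at the big
crunch is a unitary operator on $L^2(\triangle)$. We know of no earlier proof
of existence, uniqueness or unitarity for this problem.

Section~\ref{s:Prelim} introduces the constraint, a clock and the space of
solutions. Section~\ref{s:Main} states the theorem, proves total reflection at
large volume for a general class of constraints, and verifies that the
Mixmaster constraint belongs to it. It ends with the consequences for
observables and evolution. Section~\ref{s:Sing} supplies the analysis near the
singularity.

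\section{Preliminary constructions}\label{s:Prelim}

We write $\lesssim$ and $\asymp$ for one-sided and two-sided bounds up to
constants. Small constants $c>0$, large constants $M$ and exponents $p$ may
change between occurrences. Forms are antilinear in the first argument, and
$a[v]=a(v,v)$.

\subsection{The Mixmaster constraint}

Minisuperspace is $\R^3\ni(s,\beta)$ with the metric
$\eta=-\md s^2+|\md\beta|^2$. The variables $s\in\R$ and $\beta\in\R^2$ are
twice those of Misner. Let $n_1,n_2,n_3\in\R^2$ be unit vectors with sum
zero. The squared scale factors are $x_i=e^{q_i}$, where
$q_i=s+2n_i\cdot\beta$. The constraint is
\begin{equation}\label{WDW}
 C\psi=(\partial_s^2-\Delta+V)\psi=0\,,\qquad
 V=\sum_i x_i^2-2\sum_{i<j}x_ix_j\,,
\end{equation}
where $\nabla$ and $\Delta$ act on $\beta$. A positive constant in front of
$V$, such as $\hbar^{-2}$, is absorbed by a shift of $s$. Put
\[
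 \Sigma=x_1+x_2+x_3=e^{\ell},\quad \Pi=x_1x_2x_3=e^{3s},\quad
 V_-=\frac{9\Pi}{\Sigma},\quad V_+=V+V_-,\quad W=V_++V_-\,.
\]
Then $V_-\le 3e^{2s}$ and
\begin{equation}\label{ell}
 s+|\beta|\le\ell\le s+2|\beta|+\log 3\,.
\end{equation}
In pointwise estimates we order the scale factors as $x_1\ge x_2\ge x_3$ and
set $d=q_1-q_2$, so that
\begin{equation}\label{Vord}
 V=x_1^2(1-e^{-d})^2-2x_3(x_1+x_2)+x_3^2\,.
\end{equation}

\begin{lemma}\label{Pot}
We have $V_+\ge0$, $\nabla\ell\cdot\nabla V=8V_+$, and
\begin{equation}\label{Wsize}
 W\asymp (x_1-x_2)^2+x_2x_3\asymp x_1^2\min(1,d^2)+x_1x_3\,.
\end{equation}
Consider a spacelike graph over the $\beta$-plane, and regard functions on it
as functions of $\beta$. If $J>0$ satisfies $|\nabla\log J|\lesssim\Sigma^{1/2}$
where $\ell\ge-3$, then
\begin{equation}\label{ZeroPoint}
 \int_{\ell\ge0}\Sigma|\psi|^2J\,\md^2\beta\lesssim
 \int(|\nabla\psi|^2+W|\psi|^2)J\,\md^2\beta\,.
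\end{equation}
\end{lemma}
\begin{proof}
Positivity and (\ref{Wsize}) follow from $V_-\asymp x_2x_3$ and the identity
behind Schur's inequality,
\[
 \Sigma V_+=(x_1-x_2)^2(x_1+x_2-x_3)+x_3(x_1-x_3)(x_2-x_3)\,.
\]
Since $\nabla q_i\cdot\nabla q_j=6\delta_{ij}-2$, we have
$\nabla\ell\cdot\nabla q_j=6x_j/\Sigma-2$. Together with
$\partial V/\partial q_j=2x_j(2x_j-\Sigma)$ and
$\sum_j x_j^2(2x_j-\Sigma)=\Sigma V+6\Pi$, this gives
$\nabla\ell\cdot\nabla V=8V_+$.

For (\ref{ZeroPoint}), take the disc of radius $\Sigma^{-1/2}$ about a point
with $\ell\ge0$. Along the graph $|\nabla\ell|\le3$, so $\Sigma$ and $J$ vary
by bounded factors on the disc. On at least half of it, all $|q_i-q_j|$ with
$i\ne j$ exceed $c\Sigma^{-1/2}$, and there $W\gtrsim\Sigma$. The Poincar\'e
inequality proves the estimate on the disc. Sum over a Besicovitch cover.
\end{proof}

Inequality (\ref{ZeroPoint}) expresses the zero-point energy in the three
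narrow channels of $V$. This mechanism is familiar from \cite{Simon}, and from
the proof that the anisotropy spectrum is discrete \cite{Bergeron}.

\subsection{An internal clock}\label{s:Clock}

At large volume we use a function of
\[
 \sigma=\tfrac17(6s+\ell)=\tfrac17\log(\Sigma\Pi^2)\,.
\]
Its gradient is timelike because $Y=\nabla\sigma$, which depends only on
$\beta$, satisfies $|Y|\le2/7$. The normal vector field with $X_0\sigma=1$ is
\[
 X_0=N_0^2(\partial_s-Y\cdot\nabla)\,,\qquad
 1\le N_0^2=(1-|Y|^2)^{-1}\le 49/45\,.
\]

\begin{lemma}\label{Flow}
The flow $\Phi_w$ of $X_0$ extends holomorphically to $|w|<c$. Uniformly on
$\R^3$, the map $\Phi_w-{\rm id}$ and each of its spatial derivatives are
$O(|w|)$, and $|V\circ\Phi_w|\lesssim W$. For real $w$ with $|w|<c$,
$W\circ\Phi_w\asymp W$.
\end{lemma}
\begin{proof}
The ratios $x_i/\Sigma$, and hence $X_0$, are bounded and holomorphic in a
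tube around $\R^3$. This gives the assertions about $\Phi_w$. In the tube,
$X_0d=-\frac67N_0^2(x_1-x_2)/\Sigma=O(|d|)$. Thus $|d|$ and all $|x_i|$ change
by bounded factors along the flow. Now use (\ref{Vord}) and (\ref{Wsize}).
\end{proof}

Near the singularity the slices must approach hyperboloids. For $t=-s\ge1$ put
\[
 \tilde t=t+\log^2t\,,\qquad f=\tilde t\,\frac{\md\tilde t}{\md t}\,,\qquad
 Q=\tilde t^{\,2}-|\beta|^2\,.
\]
Choose a smooth convex function $\chi$ with $\chi(y)=1$ for $y\le\frac12$ and
$\chi(y)=y$ for $y\ge\frac32$. On $\{\sigma<1\}$ define
\[
 \theta=\theta_0-\sigma\,,\qquad \rho^2=\theta\,\chi(Q/\theta)\,,
\]
with $\rho^2=\theta$ for $t<1$. Here $\theta_0$ is a large constant. Where
$Q\ge\theta/2$, the time $t$ is then large and $|\beta|\le\tilde t$. By
(\ref{ell}), $\sigma\le-t/2$ and $t\le2\rho^2$ in that region. Elsewhere
$\rho^2=\theta$. Moreover,
\[
 \md\rho^2=\chi'\,\md Q+(\chi-\chi'Q/\theta)\,\md\theta
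\]
is a non-negative combination of equally oriented timelike covectors, and its
Lorentzian length is bounded below. Every derivative of $\rho^2$ is
$O(\rho^p)$. Since $\theta\le\theta_0+t$, we have $t\gtrsim\rho$ for large
$\rho$.

\begin{defi}
The \emph{clock} $T$ equals $-\log\rho$ for $\sigma\le0$ and
$e^{7\sigma/12}=(\Sigma\Pi^2)^{1/12}$ for $\sigma\ge1$. In between it is a
smooth interpolating function of $\sigma$ with positive derivative.
\end{defi}

For $T$ in a bounded interval, the clock is a function of $\sigma$ outside a
compact set. Its level sets are therefore Cauchy surfaces, and their normal
flow is complete.

\subsection{Solutions of finite flux}\label{s:Flux}

Let $\zeta$ be coordinates that are constant along the normal flow, so that
$\eta=-N^2\md T^2+g$. A dot denotes $\partial_T$. Set
\[
 \gamma=N^{-2}g\,,\quad \nu=N^{-1}\sqrt{\det g}\,,\quad
 \kappa=\frac{\dot\nu}{2\nu}\,,\quad u=\nu^{1/2}\psi\,,\quad
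 D=\md-\tfrac12\md\log\nu\,,
\]
with differentials taken along the slice. The half-density $u(T)$ lies in the
fixed space $\cH=L^2(\md^2\zeta)$, and $\nu^{1/2}N^2C\psi=\ddot u+A_Tu$. The
constraint becomes
\begin{equation}\label{ODE}
 \ddot u+A_Tu=0\,,
\end{equation}
where $A_T$ is the operator of the form
\begin{equation}\label{Form}
 a_T[u]=\int\left(|Du|_\gamma^2+P|u|^2\right)\md^2\zeta\,,\qquad
 P=N^2V-\dot\kappa-\kappa^2\,.
\end{equation}
We will use $\dot D=-\md\kappa$, $|\md\psi|_g\ge|\nabla\psi|$ along a slice,
and $N^2\nu\,\md^2\zeta=J\,\md^2\beta$ with $J=1/\partial_sT$.

By Lemma~\ref{Flow} and the preceding description of the slices, the closure
of (\ref{Form}) on $C_c^\infty$ has a domain $\cD$ independent of $T$. The
forms depend smoothly on $T$ and, locally in $T$, are coercive on $\cD$ after
addition of a constant. By (\ref{ZeroPoint}), the embedding $\cD\subset\cH$ is
compact.

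For any family with these properties, the following facts are standard
\cite[Ch.~3, \S8]{LM}. Data in $\cD\times\cH$ and a source in
$L^2_{\rm loc}(\cH)$ determine a unique solution whose data are continuous in
$\cD\times\cH$. The energy identity holds, and Galerkin approximations
converge weakly in $\cD\times\cH$ at each time. Without a source, the
Klein--Gordon form
\[
 [u,v]=-i\left(\langle u,\dot v\rangle-\langle\dot u,v\rangle\right)
\]
is conserved. By duality with respect to this form, the propagator is bounded
on $\cH\times\cD'$. By interpolation it is bounded on
$\cD^{1/2}\times\cD^{-1/2}$, where $\cD^{1/2}=[\cH,\cD]_{1/2}$ and
$\cD^{-1/2}$ is its dual.

\begin{defi}
The space $\cK$ of \emph{solutions of finite flux} consists of the solutions
of (\ref{ODE}) with data in $\cD^{1/2}\times\cD^{-1/2}$.
\end{defi}

For (\ref{WDW}), the elements of $\cK$ are locally square-integrable
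distributional solutions. Smooth solutions with compactly supported Cauchy
data are dense in $\cK$.

Any strictly positive self-adjoint operator $\omega$ with domain $\cD$
identifies the data at a given time with pairs in $\cH\oplus\cH$:
\begin{equation}\label{Split}
 u_\pm=2^{-1/2}\left(\omega^{1/2}u\mp i\omega^{-1/2}\dot u\right)\,,\qquad
 [u,u]=\|u_+\|^2-\|u_-\|^2\,.
\end{equation}
A subspace on which $[\cdot,\cdot]$ vanishes is the graph of an isometry
between its two projections. Its closure is \emph{Lagrangian}, that is, equal
to its own orthogonal complement for $[\cdot,\cdot]$, exactly if both
projections are dense. Lagrangian subspaces are thus the graphs of unitary
operators.

\subsection{Billiard states}

Inside the cone $t>|\beta|$, the Misner--Chitre coordinates are
$\varrho=(t^2-|\beta|^2)^{1/2}$ and $\xi=\beta/t$. The unit disc of $\xi$ is
the Klein model of the hyperbolic plane. It contains the ideal triangle
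$\triangle=\{\xi:2n_i\cdot\xi<1,\ i=1,2,3\}$.

The Dirichlet Laplacian $-\Delta_\triangle$ has discrete spectrum, by the
Poincar\'e inequality across the cusps. This spectrum lies strictly above
$1/4$, because the bottom $1/4$ of the spectrum of the hyperbolic plane is not
an eigenvalue. The eigenfunctions extend by odd reflection to Maass cusp forms
for $\Gamma(2)$. We put $\omega_\infty=(-\Delta_\triangle-1/4)^{1/2}$ and
extend functions on $\triangle$ by zero.

\begin{defi}\label{Amp}
A solution $\psi$ has \emph{big-bang amplitude} $\alpha_+\in L^2(\triangle)$
and \emph{big-crunch amplitude} $\alpha_-\in L^2(\triangle)$ if
\[
 \varrho^{1/2}\psi-(2\omega_\infty)^{-1/2}
 \left(\varrho^{-i\omega_\infty}\alpha_++\varrho^{i\omega_\infty}\alpha_-\right)
\]
tends to zero in mean square as $n\to\infty$, over $n\le\log\varrho\le n+1$
and any compact subset of the disc.
\end{defi}

\section{Quantum dynamical reduction: Recollapse}\label{s:Main}

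The potential in (\ref{WDW}) is unbounded below at large volume, so a boundary
condition is needed there. We allow any polynomial growth.

\begin{defi}
A solution $\psi\in\cK$ is \emph{tempered}, or a \emph{physical state}, if
\[
 \int_{\Sigma\Pi^2\ge1}(\Sigma\Pi^2)^{-p}|\psi|^2\,\md s\,\md^2\beta<\infty
\]
for some $p$. It is \emph{rapidly decreasing} if this holds for all
$p\in\R$. The space of physical states is denoted by $\Hp$.
\end{defi}

Since $N\asymp1/T$ for $\sigma\ge1$, one may equally use the integrals
$\int^\infty T^{-p}\|u\|^2\md T$. This extends the definition to every
equation of the form (\ref{ODE}).

\begin{theo}\label{Main}
For the Mixmaster constraint (\ref{WDW}) the following hold.
\begin{enumerate}
\item Every $\psi\in\cK$ has amplitudes $\alpha_\pm$. They define an
  isomorphism of $\cK$ onto $L^2(\triangle)\oplus L^2(\triangle)$, and
  $[\psi,\psi]=\|\alpha_+\|^2-\|\alpha_-\|^2$.
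\item There is a unitary operator $S$ on $L^2(\triangle)$ such that
  $\psi\in\cK$ is tempered if and only if $\alpha_-=S\alpha_+$. Hence each
  $\alpha_+\in L^2(\triangle)$ belongs to exactly one physical state, and
  $\Hp$ is a Hilbert space with norm
  $\|\psi\|_{\rm phys}=\|\alpha_+\|=\|\alpha_-\|$.
\item The rapidly decreasing solutions are dense in $\Hp$.
\end{enumerate}
\end{theo}

By part 1, $\cK$ is the completion of the smooth solutions with compactly
supported data in the norm of their amplitudes. Neither $\Hp$ nor $S$
therefore depends on the choices made in Section~\ref{s:Clock}.

Part 1 is proved in Section~\ref{s:Sing}. Parts 2 and 3 rest on a general
criterion.

\begin{defi}\label{Mon}
A family $a_T$ as in Section~\ref{s:Flux} is \emph{monotone} if, for large
$T$, the form $b_T=-T\dot a_T$ is a scalar product defining the topology of
$\cD$, and there are $c,\delta>0$ such that, uniformly in $T$:
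\begin{enumerate}
\item $T^{2\delta}\|v\|^2\lesssim b_T[v]\lesssim a_T[v]+T^2\|v\|^2$;
\item the family extends holomorphically to $|z-T|<cT$, where
  $|a_z(v,w)|^2\lesssim b_T[v]\,b_T[w]$.
\end{enumerate}
\end{defi}

\begin{prop}\label{Reflect}
For a monotone family, the tempered solutions form a Lagrangian subspace of
$\cK$, in which the rapidly decreasing solutions are dense.
\end{prop}

We prove this in Section~\ref{s:Reflect}, and show in Section~\ref{s:Monotone}
that (\ref{Form}) is monotone. By part 1 of the theorem, the amplitudes of
tempered solutions then form a Lagrangian subspace of
$L^2(\triangle)\oplus L^2(\triangle)$. This subspace is the graph of a unitary
operator $S$, which gives parts 2 and 3.

\subsection{Proof of total reflection}\label{s:Reflect}

Giving the clock an imaginary part turns monotonicity into absorption, as in
complex scaling and Mourre theory \cite{AC,Mourre}. We will see that the decay
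obtained in this way persists for real $T$.

Cauchy's estimates give
$a_{T-iy}=a_T+i(y/T)b_T+O(y^2T^{-2}b_T)$. We can thus fix $T_1$ so large that,
for $z=T-iy$ with $T\ge T_1$ and $0\le y\le1$,
\begin{equation}\label{Sector}
 \im a_z[v]\ge\frac{y}{2T}\,b_T[v]\,,\qquad
 b_T[v]\lesssim\re a_z[v]+T^2\|v\|^2\,.
\end{equation}
They also give $|T\dot b_T[v]|\lesssim b_T[v]$, so $b_T$ and $b_{T_1}$ are
equivalent up to powers of $T$. In this subsection $\omega$ is the fixed
operator with $\|\omega v\|^2=b_{T_1}[v]$, and
\begin{equation}\label{Norm}
 \mathcal N=\|\omega^{1/2}u\|^2+\|\omega^{-1/2}\dot u\|^2
 =\|u_+\|^2+\|u_-\|^2\,.
\end{equation}
Let $\cL_0\subset\cK$ be the space of solutions for which $\mathcal N(T)$
decays faster than every power of $T$. The conserved form $[\cdot,\cdot]$
vanishes on $\cL_0$.

\begin{lemma}\label{Dense}
The closure of $\cL_0$ is Lagrangian.
\end{lemma}
\begin{proof}
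We show that the vectors $u_+(T_1)$ with $u\in\cL_0$ are dense in $\cH$. The
same argument with $z=T+iy$ applies to $u_-(T_1)$.

\emph{Step 1: finitely many channels.} Let $\cH_n$ be spanned by the first $n$
eigenvectors of $\omega$, and restrict the forms to $\cH_n$. The restricted
equation has holomorphic solutions on the strip $T\ge T_1$, $0\le y\le1$. By
condition 1, on $\cH_n$ we have $a_T\le M_n-cT^{2\delta}$ and $b_T\le M_nT^2$.

Choose $T'$ with $a_T\le-1$ on $\cH_n$ for $T\ge T'$. Minimizing
$\int_{T'}^\infty(\|\dot u\|^2-a_T[u])\md T$ with $u(T')$ prescribed gives an
$n$-dimensional space $\cL_n$ of solutions that tend to zero. For every $k$
they eventually satisfy $\partial_T^2\|u\|^2\ge k^2\|u\|^2$. Hence $u$, and by
the equation also $\dot u$, decays faster than every exponential. Propagation
in $y$ costs at most a factor $e^{M_nT}$, so this decay holds throughout the
strip. All further constants are independent of $n$.

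\emph{Step 2: the flux.} For $u\in\cL_n$ let
$F(z)=\im\langle u(z),\dot u(z)\rangle$. From $\partial_yu=-i\dot u$ and the
equation,
\[
 \partial_TF=-\im a_z[u]\,,\qquad \partial_y\|u\|^2=2F\,,\qquad
 \partial_yF=\|\dot u\|^2+\re a_z[u]\,.
\]
By the first identity, $F$ is non-negative, non-increasing in $T$, and zero
for $y=0$. By the second, $\|u\|$ is non-decreasing in $y$. The third and
(\ref{Sector}) then give, for $0<\epsilon\le1$,
\begin{equation}\label{Vertical}
 \int_0^\epsilon\left(\|\dot u\|^2+b_T[u]\right)\md y\lesssim
 F(T-i\epsilon)+T^2\|u(T-i\epsilon)\|^2\,.
\end{equation}
Condition 2 implies $\|\omega^{-1}\ddot u\|^2\lesssim T^pb_T[u]$. Since
$|\partial_y\mathcal N|\le2\|\dot u\|(\|\omega u\|+\|\omega^{-1}\ddot u\|)$,
\begin{equation}\label{Trace}
 \mathcal N+|\partial_y\mathcal N|\lesssim
 T^p\left(\|\dot u\|^2+b_T[u]\right)\,.
\end{equation}

\emph{Step 3: uniform decay.} At $z_0=T_1-i\epsilon$ we have
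$0\le2F=\|u_+\|^2-\|u_-\|^2$. The map $u\mapsto u_+(z_0)$ from $\cL_n$ to
$\cH_n$ is therefore injective, hence bijective. Fix a unit vector
$e\in\bigcup_n\cH_n$. For large $n$ take $u\in\cL_n$ with $u_+(z_0)=e$. Then
$F(z_0)\le1/2$ and $\mathcal N(z_0)\le2$. By (\ref{Vertical}) and
(\ref{Trace}), $\mathcal N(T_1)\lesssim1$ uniformly in $\epsilon$.

Now work on the line $y=\epsilon$, with constants that may depend on
$\epsilon$. For $R\ge T_1$, the first flux identity and (\ref{Sector}) yield
\[
 \int_R^{4R}b_T[u]\,\md T\lesssim RF(R)\,,\qquad\mbox{and so}\qquad
 \int_R^{4R}\|u\|^2\md T\lesssim R^{1-2\delta}F(R)\,.
\]
Pairing the equation with $u$ times the square of a cutoff function gives
\[
 \int_{2R}^{3R}\|\dot u\|^2\md T\lesssim
 \int_R^{4R}\left(|a_z[u]|+R^{-2}\|u\|^2\right)\md T\lesssim RF(R)\,.
\]
Consequently
\[
 F(3R)\le\frac1R\int_{2R}^{3R}\|u\|\,\|\dot u\|\,\md T\lesssim
 R^{-\delta}F(R)\,.
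\]
By iteration, $F$ decays faster than every power. So does $\|u\|$, because
$\sup_{[2R,3R]}\|u\|^2\lesssim RF(R)$. By (\ref{Vertical}) and (\ref{Trace}),
the same is true of $\mathcal N$ on the real axis, uniformly in $n$.

\emph{Step 4: limits.} Call these solutions $u_n$. Along a subsequence their
data at $T_1$ converge weakly to those of some $u^\epsilon\in\cK$. Let $v$ be
a solution of finite energy. By compactness of the embedding, its Galerkin
approximations $v_n$ converge strongly in $\cD^{1/2}\times\cD^{-1/2}$ at each
time. Conservation of $[u_n,v_n]$ then shows that the data of $u_n$ converge
weakly to those of $u^\epsilon$ at every $T\ge2T_1$. The bounds of Step 3 pass
to the limit, so $u^\epsilon\in\cL_0$.

For fixed $\phi\in\bigcup_n\cH_n$ and large $n$, the equation and
(\ref{Vertical}) at $T_1$ give
\[
 |\langle\phi,u_{n,+}(T_1)-e\rangle|\le\int_0^\epsilon\left(
 |\langle\omega^{1/2}\phi,\dot u_n\rangle|+|a_z(\omega^{-1/2}\phi,u_n)|
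 \right)\md y\le M_\phi\,\epsilon^{1/2}\,.
\]
The bounded family $u^\epsilon_+(T_1)$ thus converges weakly to $e$ as
$\epsilon\to0$. A weakly dense subspace is dense.
\end{proof}

\begin{lemma}\label{Apriori}
For a tempered solution, $\mathcal N(T)$ grows at most polynomially. There is
a $p$ such that $\int_{T_1}^\infty T^{-p}\|u\|^2\md T\lesssim\mathcal N(T_1)$
for all $u\in\cL_0$.
\end{lemma}
\begin{proof}
The positive forms $\hat a_T=a_T+2T^2$ satisfy
$|T\partial_T\hat a_T[v]|\lesssim\hat a_T[v]$. Their propagator is therefore
polynomially bounded in both time directions on $\cD\times\cH$. By duality and
interpolation this also holds on $\cD^{1/2}\times\cD^{-1/2}$. Let $\hat u$
solve the equation of $\hat a$ with the data of $u$ at $T_1$. Then
$w=u-\hat u$ has zero data and solves
\[
 \ddot w+(A_T+2T^2)w=2T^2u\,.
\]
If $u$ is tempered, Duhamel's formula shows that $w$ has finite, polynomially
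bounded energy. This proves the first assertion. For $u\in\cL_0$, the exponent
of growth does not depend on $u$.

We also have $\ddot w+A_Tw=G$ with $G=2T^2\hat u$. The energy
$E=\|\dot w\|^2+a_T[w]$ and the norm of $w$ obey
\[
 \dot E=-T^{-1}b_T[w]+2\re\langle G,\dot w\rangle\,,\qquad
 \tfrac12\partial_T^2\|w\|^2=\|\dot w\|^2-a_T[w]+\re\langle G,w\rangle\,.
\]
Integrate the first identity against $T^{-p}$ and use the second to eliminate
$a_T[w]$. For a fixed large $p$ there are no boundary terms, and
\[
 \int_{T_1}^\infty\!\left(2p\|\dot w\|^2+b_T[w]
 -\frac{p(p+1)(p+2)}{2T^2}\|w\|^2\right)\frac{\md T}{T^{p+1}}
 =\int_{T_1}^\infty\!\re\langle G,2T\dot w-pw\rangle\frac{\md T}{T^{p+1}}\,.
\]
Hardy's inequality reads
$\int T^{-p-3}\|w\|^2\le4(p+2)^{-2}\int T^{-p-1}\|\dot w\|^2$. The left-hand
side above is thus at least $\frac{2p}{p+2}\int T^{-p-1}\|\dot w\|^2$. It
follows that
\[
 \int T^{-p-3}\|w\|^2\md T\lesssim\int T^{1-p}\|G\|^2\md T\lesssim
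 \mathcal N(T_1)\,.
\]
The corresponding bound for $\hat u$ is already known.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Reflect}]
By the first assertion of Lemma~\ref{Apriori}, a tempered solution is
orthogonal to $\cL_0$ for $[\cdot,\cdot]$. By Lemma~\ref{Dense} it lies in the
closure of $\cL_0$. Conversely, the second assertion and Fatou's lemma show
that every element of this closure is tempered.
\end{proof}

\subsection{Monotonicity}\label{s:Monotone}

\begin{lemma}
The Mixmaster family (\ref{Form}) is monotone, with $\delta=1/5$.
\end{lemma}
\begin{proof}
Let $\sigma\ge1$ and $k=7/12$. Then $N=N_0/(kT)$ and $T\partial_T=X_0/k$, and
$J$ is constant on each slice.

Let $H=\nabla^2\sigma$. The number $7H(v,v)$ is the variance of the three
values $2n_i\cdot v$ with weights $x_i/\Sigma$. These values span an interval
of length at most $2\sqrt3|v|$, so $0\le H\le3/7$. On a slice,
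$g=|\md\beta|^2-(Y\cdot\md\beta)^2\ge N_0^{-2}|\md\beta|^2$. Derivatives along
the normal flow are
\[
 X_0g=-2N_0^2H\,,\qquad X_0\log N=-(k+h)\,,\qquad
 0\le h:=N_0^4H(Y,Y)<\tfrac1{20}\,.
\]
Using $N_0^2\le49/45$, we obtain
\begin{equation}\label{Kin}
 \tfrac12X_0\gamma\ge\left(k-\tfrac37N_0^4\right)\gamma\ge\tfrac1{14}\gamma\,.
\end{equation}
Lemma~\ref{Pot} and $\partial_sV=2V$ give $X_0V=N_0^2(2V-\frac87V_+)$. Hence
\begin{equation}\label{PotMon}
 -\tfrac12X_0(N^2V)=N^2\left[\left(k+h-\tfrac37N_0^2\right)V_+
 +\left(N_0^2-k-h\right)V_-\right]\ge\tfrac1{10}N^2W\,.
\end{equation}

Put $e_T[u]=\int(|Du|_\gamma^2+N^2W|u|^2)\md^2\zeta$. We have
$\ell\ge\sigma\ge1$ and
$\Sigma+\Pi/\Sigma\ge(\Sigma\Pi^2)^{1/5}=T^{12/5}$. Thus (\ref{ZeroPoint})
implies
\begin{equation}\label{Gap}
 e_T[u]\gtrsim\int N^2(\Sigma+\Pi/\Sigma)|u|^2\md^2\zeta\gtrsim
 T^{2/5}\|u\|^2\,.
\end{equation}
The function $T\kappa$ depends only on $\beta$ and is bounded with all its
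derivatives. Therefore $T|\md\kappa|_\gamma=O(T^{-1})$, while
$\dot\kappa+\kappa^2$ and its $T\partial_T$-derivative are
$O(T^{-2})$. Differentiating (\ref{Form}) and using (\ref{Kin})--(\ref{Gap}),
we find for large $T$
\[
 b_T[u]\ge c\,e_T[u]-MT^{-2}\|u\|^2\gtrsim e_T[u]\,.
\]

Next take $\zeta=\beta$ on the slice $T$. By Lemma~\ref{Flow}, the
coefficients of (\ref{Form}) extend holomorphically to $z=Te^{kw}$ with
$|w|<c$. There $\gamma^{-1}=O(T^{-2})$, $\md\log\nu=O(1)$ and
$|P|\lesssim T^{-2}(W+1)$, with $W$ evaluated on the slice $T$. Hence
$|a_z(u,v)|^2\lesssim e_T[u]e_T[v]$, and Cauchy's estimate gives
$b_T\asymp e_T$. Finally,
$N^2V_-\lesssim T^{-2}e^{2\sigma}=T^{10/7}$, so
$a_T[u]+T^2\|u\|^2\ge e_T[u]$ for large $T$.
\end{proof}

\begin{rem}
Inequalities (\ref{Kin}) and (\ref{PotMon}) are classical: they say that the
momentum conjugate to $T$ decreases along every orbit. They require $k$ to be
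large enough. The quantum inequality (\ref{Gap}) requires $k<7/10$. The
function $\sigma$ was chosen so that these requirements are compatible.
\end{rem}

\subsection{Physical states and relational evolution}

Theorem~\ref{Main} represents every operator on $L^2(\triangle)$ as a Dirac
observable on $\Hp$, through either $\alpha_+$ or $\alpha_-$. The two
representations are irreducible and are intertwined by $S$. In particular,
$\Hp$ has an orthonormal basis of exact solutions labeled by Maass forms. The
next statement gives the quantum analog of a section that meets every orbit
exactly once.

\begin{cor}
For every $T$ and every splitting (\ref{Split}), both maps
$\psi\mapsto u_\pm(T)$ are bounded bijections from $\Hp$ to $\cH$. For
$\omega=A_T^{1/2}$ and $T\to-\infty$,
\[
 \|u_\pm(T)\|=\left(1+O(e^{cT})\right)\|\psi\|_{\rm phys}
\]
uniformly in $\psi$, and $u_\pm(T)$ approaches the billiard evolution
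$e^{\pm i\omega_\infty T}\alpha_\pm$.
\end{cor}
\begin{proof}
Since $\Hp$ is Lagrangian, it is the graph of a unitary operator in every
splitting. The remaining claims follow from $\|u_+\|=\|u_-\|$ and
Proposition~\ref{Sing} below.
\end{proof}

The unitary factors in the polar decompositions of these maps define a unitary
evolution in $T$ on each of the two branches.

The inner product also has the form used in refined algebraic quantization
\cite{ALMMT,HartleMarolf}. For $j\in C_c^\infty(\R^3)$, take the solution of
$C\psi=j$ that vanishes for large $T$. Near the singularity it agrees with an
element of $\cK$. By adding a unique physical state we can cancel either of
its amplitudes. Let $G_\pm j$ be the resulting solution with $\alpha_\pm=0$.

\begin{cor}
The map $\mathcal P=i(G_+-G_-)$ sends $C_c^\infty(\R^3)$ onto a dense subspace
of $\Hp$. For all $\phi\in\Hp$,
$(\phi,\mathcal Pj)_{\rm phys}=\int\bar\phi\,j\,\md s\,\md^2\beta$.
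\end{cor}
\begin{proof}
The form $[\phi,G_+j]$ vanishes for large $T$. Near the singularity it equals
$-\langle\alpha_-(\phi),\alpha_-(G_+j)\rangle$. By Green's formula, its total
increment is $-i\int\bar\phi j$. This proves the identity, since
$\alpha_-(\mathcal Pj)=i\alpha_-(G_+j)$. A state orthogonal to the range of
$\mathcal P$ then vanishes as a distribution.
\end{proof}

\begin{rem}
The map $\mathcal P$ plays the role of $2\pi\delta(C)$, but it is defined by
radiation conditions. No assertion about spectral densities of $C$ is made,
and the semiclassical limit of $S$ is not studied here.
\end{rem}

\section{The singular limit}\label{s:Sing}

In this section $\tau=-T=\log\rho$ is large. The following proposition,
together with (\ref{Split}), gives part 1 of Theorem~\ref{Main}.

\begin{prop}\label{Sing}
For large $\tau$ we have $A_T\ge c$. Use $\omega=A_T^{1/2}$ in
(\ref{Split}). There are an isometric embedding $L^2(\triangle)\subset\cH$ and
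an isomorphism $u\mapsto(\alpha_+,\alpha_-)$ of $\cK$ onto
$L^2(\triangle)\oplus L^2(\triangle)$ such that, as $T\to-\infty$,
\begin{gather}
 \|u_\pm(T)-e^{\pm i\omega_\infty T}\alpha_\pm\|\to0\,,\label{Conv}\\
 \|u_+(T)\|^2+\|u_-(T)\|^2=\left(1+O(e^{-c\tau})\right)
 \left(\|\alpha_+\|^2+\|\alpha_-\|^2\right)\,,\label{Two}
\end{gather}
the latter uniformly in $u$. The $\alpha_\pm$ are the amplitudes of
Definition~\ref{Amp}.
\end{prop}

\subsection{Geometry of the slices}

Define a local mass $m$ and an energy density by
\[
 m=\begin{cases}(1-\ell)^{-1}&\ell\le0\\ e^{\ell/2}&\ell\ge0\end{cases}\ ,
 \qquad |u|_\tau^2=|Du|_\gamma^2+N^2(W+m^2)|u|^2\,.
\]
Divide each slice into the \emph{inner zone} $Q\ge t\log t$ and the remaining
\emph{outer zone}. By (\ref{ell}),
\begin{equation}\label{Wall}
 \ell\ge\log^2t-\max(Q,0)/\tilde t\,.
\end{equation}
In the outer zone this gives $\ell\ge\tau^2/2$, so $m$ exceeds every power of
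$\rho$. In the inner zone, $\rho^2=Q$, $\log t\asymp\tau$, and
\begin{equation}\label{Inner}
 m\gtrsim t/Q\gtrsim1/\rho\,,\qquad
 \varepsilon:=\frac{t\log t}{Q}\lesssim\min(1,\tau m)\,.
\end{equation}

\begin{lemma}\label{Coeff}
Everywhere, $Nm\gtrsim1$ and $|\md m|_\gamma\lesssim Nm^2$. In the inner zone,
$N\asymp\rho$ and $\dot\kappa+\kappa^2=\frac14+O(\varepsilon)$. For $j=1,2$,
\[
 |\partial_T^ja_T(u,v)|\lesssim\int\mu_j|u|_\tau|v|_\tau\,\md^2\zeta\,,
\]
where $\mu_j=\rho^p$ in the outer zone, and in the inner zone
\[
 \mu_j=\varepsilon+\frac{(\tau^2+|\ell|)^jW+e^{-t}}{W+m^2}\,.
\]
In particular, $\mu_j\lesssim\tau^4m^\delta$ for every fixed $\delta\in(0,1]$.
\end{lemma}
\begin{proof}
By (\ref{Form}) and $\dot D=-\md\kappa$, we must estimate
$\partial_T^j\gamma^{-1}$, $\md\kappa$, $\md\dot\kappa$ and $\partial_T^jP$.

Consider the outer zone first. By Section~\ref{s:Clock}, the quantities
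$N^{\pm1}$, $J^{\pm1}$, $\gamma^{\pm1}$, $\kappa$, the vector field
$\partial_T$ and their derivatives are $O(\rho^p)$ in the coordinates
$(s,\beta)$. The field $\partial_T$ is a combination of $\partial_s$,
$\beta\cdot\nabla$ and $\nabla\ell\cdot\nabla$ with coefficients of this kind.
These three fields map $d$ to $0$, $d$ and $6(x_1-x_2)/\Sigma$. Thus
$|\partial_T^jd|\lesssim\rho^pd$, and (\ref{Vord}) gives
$|\partial_T^jV|\lesssim\rho^pW$. All claims for this zone follow.

In the inner zone the normal direction is $Z=f\partial_t+\beta\cdot\nabla$. Put
\[
 \epsilon_1=\frac{f^2-\tilde t^{\,2}}{Q}\ge0\,,\qquad
 \epsilon_2=\frac{(f'-1)|\beta|^2}{Q(1+\epsilon_1)}\,.
\]
Then $-\eta(Z,Z)=Q(1+\epsilon_1)$, and direct calculation gives
\[
 \partial_\tau=\frac{Z}{1+\epsilon_1}\,,\quad
 N^2=\frac{\rho^2}{1+\epsilon_1}\,,\quad
 |\md t|_\gamma=\frac{|\beta|}{1+\epsilon_1}\,,\quad
 \partial_\tau g=\frac{2\left(g-(f'-1)\md t^2\right)}{1+\epsilon_1}\,.
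\]
Radial and angular lengths for $g$ thus grow at the logarithmic rates
$(1-\epsilon_2)/(1+\epsilon_1)$ and $1/(1+\epsilon_1)$.

Call a function of $(t,Q)$ \emph{small} if it and all its derivatives by
$t\partial_t$ and $Q\partial_Q$ are $O(\varepsilon)$. Products and
$\partial_\tau$-derivatives of small functions are small, and their
differentials along the slice have $\gamma$-norm $O(\varepsilon)$. We have
$f^2-\tilde t^{\,2}=O(t\log t)$ and $f'-1=O(t^{-1}\log t)$, also after
applying $t\partial_t$. Hence $\epsilon_1$ and $\epsilon_2$ are small. So are
$\kappa+\frac12$ and the logarithmic rates of radial and angular lengths for
$\gamma$. This accounts for the term $\varepsilon$ in $\mu_j$.

For the potential, $Z^jq_i=q_i+O(\tau^2)$ and $Zd=d$. The $j$th derivative of
the first term of (\ref{Vord}) is therefore $O((\tau^2+|\ell|)^jW)$. Since
$|q_i|\lesssim t$, $x_3\le e^{-t}$ and $x_2x_3\le e^{-2t}$, the derivatives of
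the other terms are bounded by a multiple of
\[
 t^2x_1x_3\le t^2\left(e^{-t}(x_1-x_2)+e^{-2t}\right)\lesssim W+e^{-t}\,.
\]
This proves the formula for $\mu_j$. The bound $\mu_j\lesssim\tau^4m^\delta$
follows from (\ref{Inner}) and $W\lesssim e^{2\ell}$.

Finally, $Z\ell=\ell+O(\tau^2)$ gives $|\md\ell|_g\lesssim1+|\ell|/\rho$. As
$\ell\ge-\rho$ by (\ref{Wall}), we obtain $|\md m|_g\lesssim m^2$.
\end{proof}

\begin{lemma}\label{Hardy}
There is a constant $M_0$ such that $\tilde a_T=a_T+M_0$ satisfies
$\tilde a_T[u]\asymp\int|u|_\tau^2\,\md^2\zeta$, uniformly for large $\tau$.
\end{lemma}
\begin{proof}
We first prove
\begin{equation}\label{HardyIneq}
 \int m^2|\psi|^2J\,\md^2\beta\lesssim
 \int(|\nabla\psi|^2+W|\psi|^2)J\,\md^2\beta\,.
\end{equation}
In the inner zone $J=\rho^2/f$, and in the outer zone
$|\nabla\log J|\lesssim\rho^p\lesssim\Sigma^{1/2}$. So (\ref{ZeroPoint})
controls the region $\ell\ge0$.

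For the rest, consider the sector in which $q_1$ is largest. Take a line
parallel to $n_1$ that meets $\{\ell\le0\}$ in this sector, and let $I$ be its
part in the sector with $q_1\le1$. It lies in the inner zone. Along $I$, $q_1$
increases at a rate between $1$ and $3$, and $t$ increases at a rate at most
$1$. Since $q_1\ge-t$ at the initial point, $t$ and $J$ vary by bounded
factors. The one-dimensional Hardy inequality gives
\[
 \int_I\frac{|\psi|^2}{(2-q_1)^2}\lesssim\int_I|\nabla\psi|^2
 +\int_{I\cap\{q_1\ge0\}}|\psi|^2\,.
\]
Insert $J$, integrate over the lines and add the three sectors. The last term
is already controlled, so (\ref{HardyIneq}) follows.

The difference $N^2W-P=2N^2V_-+\dot\kappa+\kappa^2$ is bounded in the inner
zone and is $o(N^2m^2)$ in the outer zone. This proves the lemma.
\end{proof}

\subsection{Convergence to the billiard}

Let $\tilde A=A_T+M_0$. The next proof adapts Davies' derivation of boundary
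decay from a Hardy inequality \cite{Davies}.

\begin{lemma}\label{Small}
For $j=1,2$, we have
$\|\tilde A^{-1/2}(\partial_T^jA)\tilde A^{-5/8}\|\lesssim e^{-c\tau}$.
\end{lemma}
\begin{proof}
Let $\Theta=\min(n,(\rho m)^{4\delta})$ with $0<\delta\le1/16$. By
Lemma~\ref{Coeff}, $\Theta^2\lesssim Nm$ and
$|\md\Theta|_\gamma\lesssim\delta Nm\Theta$. For $v$ in the domain of
$\tilde A$, Lemma~\ref{Hardy} gives
\[
 \tilde a[\Theta v]=\re\langle\Theta^2v,\tilde Av\rangle
 +\int|\md\Theta|_\gamma^2|v|^2\md^2\zeta
 \le M\|\tilde Av\|^2+M\delta^2\,\tilde a[\Theta v]\,.
\]
Fix $\delta$ so small that the last term can be absorbed, and let
$n\to\infty$. We obtain
$\int(\rho m)^{8\delta}|v|_\tau^2\lesssim\|\tilde Av\|^2$. Interpolation with
$\int|v|_\tau^2\lesssim\|\tilde A^{1/2}v\|^2$ yields
\[
 \int(\rho m)^{2\delta}|v|_\tau^2\,\md^2\zeta\lesssim\|\tilde A^{5/8}v\|^2\,.
\]
By Lemma~\ref{Coeff} and the Cauchy--Schwarz inequality, the required norm is
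$O(\tau^4\rho^{-\delta})$.
\end{proof}

Let $L(t)$ solve $L'=L/f$ with $L/t\to1$. In the inner zone, $\beta/L(t)$ is
constant along the normal flow. For each $\zeta$ in the unit disc, the curve
$\beta=L(t)\zeta$ eventually stays in that zone. We may therefore use $\zeta$
to label these flow lines. This embeds the half-densities on $\triangle$, that
is $L^2(\triangle)$, isometrically in $\cH$.

The ratios $L/t$, $\tilde t/t$ and $f/t$ tend to $1$, and their
$t\partial_t$-derivatives tend to $0$. It follows that, smoothly on compact
subsets of the disc, $t/\rho\to(1-|\zeta|^2)^{-1/2}$, $N/\rho\to1$, $\gamma$
tends to the hyperbolic metric, and $\nu/\rho$ tends to its area density.

\begin{lemma}\label{Limit}
For large $\tau$, $A_T\ge c$. Let $B=A_T^{-1}$, and let $B_\infty$ equal
$\omega_\infty^{-2}$ on $L^2(\triangle)$ and zero on its orthogonal
complement. For every $r>0$ there is a $c>0$ with
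$\|B^r-B_\infty^r\|\lesssim e^{-c\tau}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Small}, $\tilde A^{-1}$ converges in norm at an exponential
rate. To identify the limit, fix $\phi\in\cH$ and let $v$ be the limit of
$v_\tau=\tilde A^{-1}\phi$. The integrals $\int|v_\tau|_\tau^2$ are bounded. By
Fatou's lemma, $v$ vanishes on almost every flow line along which
$Nm\to\infty$.

On any other flow line, $Nm$ is bounded along a sequence $\tau\to\infty$. The
corresponding points lie in the inner zone and have $-\ell\gtrsim\rho$. By
(\ref{Wall}), $t\lesssim\rho$, so $2n_i\cdot\beta/t\le1-c$ for all $i$. Such a
line is labeled by a point of $\triangle$. Thus $v\in L^2(\triangle)$.

By lower semicontinuity on compact sets, $v$ lies in $H^1$ of the hyperbolic
plane, and hence in $H_0^1(\triangle)$. On compact subsets of $\triangle$ we
have $P\to-\frac14$. Testing with $C_c^\infty(\triangle)$ gives
$(\omega_\infty^2+M_0)v=\phi$ in $\triangle$. The limit of $\tilde A^{-1}$ is
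therefore $(\omega_\infty^2+M_0)^{-1}\oplus0$, whose norm is less than
$1/M_0$. This proves positivity and the case $r=1$. The other cases follow by
taking products and using $\|B_1^r-B_2^r\|\le\|B_1-B_2\|^r$, which holds for
positive operators and $0<r\le1$ by operator monotonicity.
\end{proof}

From now on $\omega=A_T^{1/2}$, and $\mathcal N$ is defined by (\ref{Norm})
with this $\omega$. Lemma~\ref{Small} becomes
\begin{equation}\label{Adot}
 \|\omega^{-1}(\partial_T^jA)\omega^{-5/4}\|=
 \|\omega^{-5/4}(\partial_T^jA)\omega^{-1}\|\lesssim e^{-c\tau}\,,\qquad j=1,2\,.
\end{equation}

\subsection{Decoupling of frequencies}

The following argument is a version, for forms, of the approximate
diagonalization used for Klein--Gordon equations in \cite{GW}.

\begin{lemma}\label{Adiabatic}
For $u\in\cK$ and $T'\le T=-\tau$, we have
$\mathcal N(T')=(1+O(e^{-c\tau}))\,\mathcal N(T)$, uniformly in $u$ and $T'$.
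\end{lemma}
\begin{proof}
By density we may assume that $u$ has finite energy. Then
\[
 \dot{\mathcal N}=\langle u,\dot\omega u\rangle
 -\langle\dot u,\omega^{-1}\dot\omega\,\omega^{-1}\dot u\rangle\,.
\]
With $R=(A+\lambda^2)^{-1}$, define
\[
 K=\frac8\pi\int_0^\infty\lambda^2R\dot AR^2\,\md\lambda\,.
\]
In an eigenbasis of $\omega$ at a fixed time,
\[
 K_{jk}=\frac{2\dot A_{jk}}{\omega_k(\omega_j+\omega_k)^2}\,,\qquad
 \dot\omega_{jk}=\frac{\dot A_{jk}}{\omega_j+\omega_k}\,.
\]
The Hermitian parts of $K$ and $KA$ are thus
$\omega^{-1}\dot\omega\,\omega^{-1}$ and $\dot\omega$. It follows that
\begin{equation}\label{Normal}
 \partial_T\left(\mathcal N+\re\langle u,K\dot u\rangle\right)
 =\re\langle u,\dot K\dot u\rangle\,.
\end{equation}
The derivative of $R\dot AR^2$ is
$R\ddot AR^2-2R\dot AR\dot AR^2-R\dot AR^2\dot AR$. Multiply $R\dot AR^2$ and
each of these three terms by $\omega^{-1/2}$ on the left and $\omega^{1/2}$ on
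the right. Apply (\ref{Adot}); in the terms with two factors $\dot A$, place
the exponents $5/4$ on the outer sides. Since
$\|\omega^rR\|\lesssim(1+\lambda)^{r-2}$ for $0\le r\le2$, each product has
norm $O(e^{-c\tau}(1+\lambda)^{-7/2})$. Therefore
\[
 \|\omega^{-1/2}K\omega^{1/2}\|+\|\omega^{-1/2}\dot K\omega^{1/2}\|\lesssim
 e^{-c\tau}\,.
\]
Gronwall's inequality, applied to (\ref{Normal}) in both directions, finishes
the proof.
\end{proof}

\subsection{Completeness}

It remains to exclude an escape of flux to infinitely high billiard levels.

\begin{lemma}\label{Energy}
For a smooth solution with compactly supported Cauchy data, the energy
$E=\|\dot u\|^2+a_T[u]$ is $O(\tau^p)$.
\end{lemma}
\begin{proof}
Constants may depend on the solution. For $t\ge0$, its support lies in
$|\beta|\le t+M$. There the products $x_ix_j$ with $i\ne j$ are bounded. Thus
$V=\Sigma^2+O(1)$ and $|\Delta V|\lesssim1+|V|$.

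We first work on the flat slices $t={\rm const}$. The energy
\[
 \mathcal E[\phi]=\int\left(|\partial_t\phi|^2+|\nabla\phi|^2
 +(V_++e^{-t})|\phi|^2\right)\md^2\beta
\]
satisfies, by $\partial_tV_+=-2V_+$ and $V_-\le3e^{-2t}$,
\[
 \partial_t\mathcal E[\phi]+\int(2V_++e^{-t})|\phi|^2\le
 Me^{-t/2}\mathcal E[\phi]+2\re\int\overline{C\phi}\;\partial_t\phi\,.
\]
For $\phi=\psi$, this shows that $\mathcal E[\psi]$ is bounded, that
$\int|\psi|^2\md^2\beta\lesssim1+t^2$, and that $W|\psi|^2$ is integrable over
$t\ge0$. For $\phi=\partial_t\psi$ we have $C\phi=2V\psi$ and
$\partial_t\phi=\Delta\psi-V\psi$. The source term then equals
\[
 -4\int\left(V|\nabla\psi|^2+(V^2-\tfrac12\Delta V)|\psi|^2\right)
 \le-2\int V^2|\psi|^2+M(1+t^2)\,.
\]
Hence the integral of $V^2|\psi|^2$ up to time $t$ is $O(t^3)$. Altogether,
\begin{equation}\label{Integrated}
 \int_{t\ge1}(W+t^{-4}V^2)|\psi|^2\,\md t\,\md^2\beta<\infty\,.
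\end{equation}

Return to the slices of $T$. On the support, $Q\ge t(\log^2t-M)$. The support
therefore lies in the inner zone, with $\varepsilon\lesssim1/\tau$. Considering
the cases $\ell\le-\tau^2$, $|\ell|\le\tau^2$ and $\ell\ge\tau^2$ in turn, we
find there
\[
 (\tau^2+|\ell|)W+e^{-t}\lesssim\tau^{-1}m^2+\tau^2W+t^{-4}V^2\,.
\]
Since $\dot E=\dot a_T[u]$, Lemmas~\ref{Coeff} and \ref{Hardy} give
$|\partial_\tau E|\lesssim E/\tau+\tau^2I(\tau)$. Here
$I=\int(W+t^{-4}V^2)|\psi|^2J\,\md^2\beta$, which is integrable in $\tau$ by
(\ref{Integrated}). Gronwall's inequality proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Sing}]
Let $u\in\cK$, normalized so that $\mathcal N\lesssim1$ for large $\tau$, as
Lemma~\ref{Adiabatic} allows. For $\Lambda\ge1$, let $\Pi_\Lambda$ be the
orthogonal projection onto the spectral subspace
$\{\omega_\infty\le\Lambda\}$ of $L^2(\triangle)$. Put
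\[
 v_\pm=2^{-1/2}\left(\omega_\infty^{5/2}\Pi_\Lambda Bu\mp
 i\omega_\infty^{3/2}\Pi_\Lambda B\dot u\right)\,.
\]
We have $Bu=B^{5/4}\omega^{1/2}u$, $B\dot u=B^{3/4}\omega^{-1/2}\dot u$ and
$B\ddot u=-u$, and (\ref{Adot}) gives $\|\dot B\omega\|\lesssim e^{-c\tau}$. By
Lemma~\ref{Limit},
\[
 v_\pm=\Pi_\Lambda u_\pm+O(\Lambda^4e^{-c\tau})\,,\qquad
 \dot v_\pm=\pm i\omega_\infty v_\pm+O(\Lambda^4e^{-c\tau})\,.
\]
The limits of $e^{\mp i\omega_\infty T}\Pi_\Lambda u_\pm$ therefore exist. They
are compatible for different $\Lambda$ and uniformly bounded. They define
$\alpha_\pm\in L^2(\triangle)$, depending boundedly on $u$, with
\begin{equation}\label{Low}
 \|\Pi_\Lambda(u_\pm(T)-e^{\pm i\omega_\infty T}\alpha_\pm)\|\lesssim
 \Lambda^4e^{-c\tau}\,.
\end{equation}
For a solution of finite energy, Lemma~\ref{Limit} also gives
\[
 \|(1-\Pi_\Lambda)u_\pm\|\le\|(1-\Pi_\Lambda)B^{1/4}\|\,\|\omega^{1/2}u_\pm\|
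 \lesssim\left(\Lambda^{-1/2}+e^{-c\tau}\right)E^{1/2}\,.
\]
Choose $\Lambda=e^{c\tau/5}$, with $c$ as in (\ref{Low}). By
Lemma~\ref{Energy}, (\ref{Conv}) holds for smooth solutions with compactly
supported data. By density and Lemma~\ref{Adiabatic}, it holds on all of
$\cK$. The same lemma now gives (\ref{Two}). The amplitude map is thus
injective and has closed range.

Given $\phi_\pm\in L^2(\triangle)$, take the solution with
$u_\pm(T')=e^{\pm i\omega_\infty T'}\phi_\pm$. As $T'\to-\infty$ its amplitudes
remain bounded, and by (\ref{Low}) they converge weakly to $\phi_\pm$. A closed
subspace is weakly closed, so the map is onto.

Finally, (\ref{Conv}) and Lemma~\ref{Limit} show that
\[
 u(T)-(2\omega_\infty)^{-1/2}\left(e^{i\omega_\infty T}\alpha_+
 +e^{-i\omega_\infty T}\alpha_-\right)\to0\quad\mbox{in }\cH\,.
\]
The subtracted function is almost periodic, so its translates are precompact
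in local mean square. On compact subsets of the disc, $\nu/\rho$ tends to the
hyperbolic area density, and the coordinates $(\tau,\zeta)$ and
$(\log\varrho,\xi)$ differ by $o(1)$ in $C^1$. Hence the $\alpha_\pm$ satisfy
Definition~\ref{Amp}.
\end{proof}

With Proposition~\ref{Sing}, all parts of Theorem~\ref{Main} are established.

\end{document}
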